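# The white-noise wall law: fluctuations and rigidity for viscous flow over a random wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study steady Navier–Stokes flow in dimension $d=2,3$ over a random wall of amplitude and wavelength $\varepsilon$. The wall is bounded, stationary and has finite range of dependence. It needs no regularity, and the flow need not be small. We prove that the flow fluctuates at order $\varepsilon^{(d+1)/2}$, as if Navier's slip length were perturbed by white noise, and we bound the error of Navier's law with Gaussian tails. For $d=2$ we prove that the noise vanishes only if the wall is flat. This gives the exact asymptotic error of Navier's law. It also shows that Gérard-Varet's rate $\varepsilon^{3/2}|\log\varepsilon|^{1/2}$ cannot be improved for any non-flat wall, by any deterministic wall law.

## 1. Introduction

### 1.1 Previous results

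Navier's wall law replaces a rough wall by a flat one carrying the slip condition $u=\varepsilon M\partial_du$. For periodic roughness, Jäger and Mikelić [JM] proved that the $L^2$ error is $O(\varepsilon^{3/2})$. For stationary random roughness, Basson and Gérard-Varet [BGV] obtained $o(\varepsilon)$. Boundary layers have been constructed over Lipschitz walls [GVM] and John walls [HPZ]. The best quantitative results in the random case are the following.

* Gérard-Varet [GV] treats two-dimensional channels with small flux and $C^{2,\alpha}$ walls of finite range of dependence. He proves the mean-square bound $O(\varepsilon^{3/2}|\log\varepsilon|^{1/2})$. He also proves a central limit theorem for the boundary layer, with a variance that might vanish. He asks in [GV, §6.3] whether it is positive for *some* random wall.
* Higaki, Lu and Zhuge [HLZ] treat three-dimensional pipes with small flux and John boundaries. They prove the bound $O(\varepsilon^{3/2})$, with Gaussian tails under a logarithmic Sobolev inequality. They ask whether the stochastic integrability in [GV] can be improved under finite range of dependence.

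To my knowledge, neither the limit law of the Navier–Stokes fluctuations nor the necessity of the logarithm was known. We establish both. We answer the first question for *every* non-flat wall, and the second for walls over a plane. Pipes and overhanging walls are not treated.

### 1.2 The boundary layer

Write $n=d-1$, $y=(y',y_d)$ and $\langle y\rangle=(1+|y|^2)^{1/2}$. We identify $\mathbb R^n$ with the horizontal vectors. The bracket $\langle f,g\rangle$ is the integral of $f\cdot g$ in the horizontal variable. The subgaussian norm is $\|X\|_\psi=\inf\{t>0:\mathbb Ee^{|X|^2/t^2}\le2\}$.

A *wall* is a bounded measurable function $h:\mathbb R^n\to(-\infty,0]$. A vector field is *admissible* if it is in $H^1_{loc}$, is divergence-free, and vanishes a.e. on $\{y_d<h(y')\}$. For a random wall, viewed as a random element of $L^1_{loc}$, let $\mathcal F(U)$ be the $\sigma$-field generated by $h1_U$. We assume throughout:

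**(H)** $h$ is stationary and bounded by a deterministic constant. The fields $\mathcal F(U)$ and $\mathcal F(V)$ are independent whenever $\operatorname{dist}(U,V)$ is at least a fixed range.

The hypotheses (H1)–(H2) of [GV] imply (H).

For bounded horizontal $\tau$, let $Z=Z_h[\tau]\in H^1_{uloc}(\mathbb R^d)$ be the admissible field satisfying
$$\int\nabla Z:\nabla\varphi=\langle\tau,\varphi(\cdot,0)\rangle\quad\text{for all compactly supported admissible }\varphi.\tag{1}$$
It exists and is unique by Proposition 6. For constant $e$, the field $w=y_d^+e+Z_h[e]$ is the Stokes shear flow over the wall. Define the local and the effective slip matrices by
$$b(y')e=Z_h[e](y',0),\qquad M=\mathbb Eb .$$

**Theorem 1.** *Let $d\ge2$. There is a nonnegative quadratic form $\mathsf C$ on matrices with the following property. If $\phi$ is a matrix field with $\phi=O(\langle y'\rangle^{-d})$, then*
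$$X_L=L^{-n/2}\int\phi(y'/L):(b-M)\,dy'$$
*satisfies $\|X_L\|_\psi\le C\|\phi\|_{L^2}$. As $L\to\infty$, it converges in law to a centred Gaussian of variance $\int\mathsf C(\phi)$.*

*Let $\Xi$ be the matrix white noise with covariance $\mathsf C$. The last rows of $M$ and $\Xi$ vanish.*

For $d=2$, the noise is therefore scalar, with intensity $\sigma^2=\mathsf C(e_1\otimes e_1)$. Call $h$ *flat* if its essential upper envelope $h^*(x)=\lim_{r\to0}\operatorname{ess\,sup}_{|y-x|<r}h(y)$ is constant. A continuous wall is flat exactly when it is constant.

**Theorem 2 (rigidity).** *Let $d=2$. Then $\sigma=0$ if and only if the wall is almost surely flat.*

This is a nonlinear effect. The analogous statement for the linear model of [GV, §6.3], the harmonic extension of $h$, is false: take for $h-\mathbb Eh$ the derivative of a bounded finitely dependent process. For $d=3$ we prove $\mathsf C\ne0$ only for a Poisson model (§3).

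### 1.3 The Navier–Stokes flow

Let $d\in\{2,3\}$, $\mathbb T=\mathbb R^n/\mathbb Z^n$, $\Omega=\mathbb T\times(0,1)$ and $\Sigma=\mathbb T\times\{0\}$. Put $N=1/\varepsilon$. Let $h^N$ be the periodic extension of $h|_{[0,N)^n}$, and $b^N$ its slip matrix.

Let $\mathcal V^\varepsilon$ be the space of divergence-free fields in $H^1_0(\mathbb T\times(-1,1))$ that vanish below $x_d=\varepsilon h^N(x'/\varepsilon)$. For a smooth force $f$, we consider weak solutions $u^\varepsilon\in\mathcal V^\varepsilon$ of
$$-\Delta u+u\cdot\nabla u+\nabla p=f .$$

Let $(u^0,p^0)$ be a smooth no-slip solution in $\Omega$, with $u^0$ extended by zero. We assume that it is *nondegenerate*: the homogeneous linearized no-slip problem has only the zero solution.

Plane Poiseuille flow is nondegenerate at every flux. Indeed, its stationary Orr–Sommerfeld equation has no nontrivial solution at any nonzero wave number ([GGKRS, Proposition 1], following McLeod). Squire's transformation extends this to $d=3$.

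For $\beta$ on $\Sigma$ with $\int\beta_d=0$, let $\mathcal P\beta$ solve the linearized equations in $\Omega$ with data $\beta$ on $\Sigma$ and $0$ on the top. For smooth $F$, let $\zeta_F$ be the smooth horizontal field such that $\int_\Omega F\cdot\mathcal P\beta=\langle\zeta_F,\beta\rangle$ for all horizontal $\beta$. Set
$$\tau=\partial_du^0|_\Sigma,\qquad \bar u^\varepsilon=u^0+\varepsilon\mathcal P(M\tau).$$
The field $\bar u^\varepsilon$ satisfies the Navier–Stokes equations and Navier's law up to $O(\varepsilon^2)$.

**Theorem 3 (white-noise wall law).** *There are deterministic $\rho,\varepsilon_0>0$ such that for $\varepsilon<\varepsilon_0$ there is exactly one solution with $\|\nabla(u^\varepsilon-u^0)\|_{L^2}\le\rho$. It has the following properties.*

*(a) The subgaussian norm of $\|u^\varepsilon-\bar u^\varepsilon\|_{L^2(\Omega)}$ is $O(\varepsilon^{3/2}|\log\varepsilon|^{1/2})$ if $d=2$, and $O(\varepsilon^{3/2})$ if $d=3$.*

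*(b) For $F\in C^\infty(\bar\Omega)$, the variables*
$$\varepsilon^{-(d+1)/2}\int_\Omega F\cdot(u^\varepsilon-\mathbb Eu^\varepsilon)$$
*are bounded in $\|\cdot\|_\psi$. They converge in law to $\langle\zeta_F,\Xi\tau\rangle$, a centred Gaussian of variance $\int_{\mathbb T}\mathsf C(\zeta_F\otimes\tau)$. Moreover $\int_\Omega F\cdot(\mathbb Eu^\varepsilon-\bar u^\varepsilon)=O(\varepsilon^2|\log\varepsilon|)$.*

*(c) If $d=2$, then*
$$\mathbb E\|u^\varepsilon-\bar u^\varepsilon\|^2_{L^2(\Omega)}=\Big(\frac{\sigma^2}{2\pi}\|\tau\|^2_{L^2(\mathbb T)}+o(1)\Big)\varepsilon^3|\log\varepsilon| .$$
*The infimum of $\mathbb E\|u^\varepsilon-U\|^2_{L^2(\Omega)}$ over all deterministic $U$ has the same asymptotics.*

Part (b) says that the fluctuations are those predicted by the boundary condition
$$u=\varepsilon\big(M+\varepsilon^{(d-1)/2}\,\Xi\big)\partial_du .$$
White noise plays a similar role in bulk homogenization [DGO].

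**Corollary 4.** *Consider the infinite channel of [GV], with small flux $\phi>0$ and a uniformly Lipschitz wall that satisfies (H) and is not a.s. constant. The limiting variance $\sigma_{(0,0)}$ of [GV, Theorem 4] equals $\sigma^2/2\pi>0$. For small $\varepsilon$ and every deterministic $U$,*
$$\|u^\varepsilon-U\|_{L^2_{uloc}(P\times\Omega)}\ge c\,\varepsilon^{3/2}|\log\varepsilon|^{1/2},$$
*in the norm of [GV, Theorem 3].*

Section 2 expands the boundary layer in local functions of the wall. Sections 3, 4 and 5 prove Theorems 1, 2 and 3, and Section 6 proves the corollary.

## 2. A convergent expansion

Replacing $h$ by $\lambda^{-1}h(\lambda\cdot)$ only changes the unit of length. We may therefore assume that the range of dependence is at most $1$ and that $-\delta\le h\le0$. Here $\delta<1/2$ is a small constant depending only on $d$. This section is deterministic.

### 2.1 The rough strip

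Let $\Pi=\mathbb R^n\times(-1,1)$. For $z\in\mathbb Z^n$ and $A\subset\mathbb Z^n$ put
$$Q_z=z+[0,1)^n,\qquad Q_A=\bigcup_{z\in A}Q_z,\qquad |u|_z=\|u\|_{H^1(Q_z\times(-1,1))}.$$
A *load* is a pair $\ell=(\tau,s)$ of fields on $\mathbb R^n$ for which $\ell_z=\|\ell\|_{L^2(Q_z)}$ is bounded. Let $\mathbb D$ be the symmetric gradient. Define $u=\mathcal G_h\ell$ as the admissible field on $\Pi$, with $\sup_z|u|_z<\infty$, such that
$$2\int_\Pi\mathbb Du:\mathbb D\varphi=\langle\tau,\varphi(\cdot,0)\rangle+\langle s,\varphi(\cdot,1)\rangle$$
for all admissible $\varphi\in H^1(\Pi)$ with bounded support.

**Lemma 5.** *The field $\mathcal G_h\ell$ exists and is unique, and*
$$|\mathcal G_h\ell|_x\le C\sum_ze^{-c|x-z|}\ell_z .\tag{2}$$
*If $h=h'$ outside $Q_E$, then*
$$|\mathcal G_h\ell-\mathcal G_{h'}\ell|_x\le\eta\sum_ze^{-c(|x-z|+\operatorname{dist}(z,E))}\ell_z ,\tag{3}$$
*where $\eta=\eta(\delta)\to0$ as $\delta\to0$. The constants $c,C$ depend only on $d$.*

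*Proof.* For smooth $\chi(y')$ put, as in [DP],
$$\chi\star u=\chi u-e_d\int_{-1}^{y_d}\nabla\chi\cdot u(y',t)\,dt .$$
This field is admissible if $u$ is, and $|\chi\star u-\chi u|_z\le C\|\nabla\chi\|_{C^1(Q_z)}|u|_z$. Since $u=0$ for $y_d<-1/2$, Korn's inequality bounds $|u|_z$ by the $L^2$ norm of $\mathbb Du$ on the same column.

Test with $\chi\star u$, where $\chi=e^{-2c\langle y'-x\rangle}$. The terms containing derivatives of $\chi$ are absorbed for small $c$, so
$$\sum_z\chi(z)|u|_z^2\le C\sum_z\chi(z)\ell_z^2 .$$
This gives (2) and uniqueness. Existence follows by applying Lax–Milgram to each $1_{Q_z}\ell$ and summing.

For (3) we may assume that $\ell$ is supported in $Q_z$, with $\ell_z=1$. Let $u=\mathcal G_h\ell-\mathcal G_{h'}\ell$. Take a smooth $\vartheta$ with bounded derivatives that vanishes near $Q_E$ and equals $1$ at distance at least $1$ from it. Then $(\chi\vartheta)\star u$ is admissible for both walls. Testing with it and using (2) gives
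$$|u|_x\le C\sum_{\operatorname{dist}(y,E)\le C}e^{-c|x-y|}|u|_y\le Ce^{-c'(|x-z|+\operatorname{dist}(z,E))}.$$

Let $V_h$ be the space of admissible fields in $H^1(\Pi)$, with the energy inner product. Since $V_0\subset V_h\subset V_{-\delta}$, Pythagoras gives $\|\mathcal G_h\ell-\mathcal G_0\ell\|\le\|\mathcal G_{-\delta}\ell-\mathcal G_0\ell\|$. As $\delta\downarrow0$, the projections onto $V_{-\delta}$ converge strongly to the projection onto $V_0$. Our normalized loads form a compact set of functionals, so the right side tends to $0$ uniformly in $\ell$.

Thus $|u|_x$ is also uniformly small. The geometric mean of the two bounds gives (3). ∎

The map $h\mapsto\mathcal G_h\ell$ is Borel. Indeed, for compactly supported $\ell$ it is the limit as $\lambda\to\infty$ of the solutions in $V_{-1/2}$ with penalty $\lambda\int_{y_d<h}u\cdot\varphi$, and these are continuous in $h\in L^1_{loc}$. The same argument applies to the projection onto $\mathcal V^\varepsilon$. All random fields below are built from these operators by convergent iterations, so they are measurable.

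Define the traces on the top of the strip,
$$T_h\ell=(\mathcal G_h\ell-\mathcal G_0\ell)(\cdot,1),\qquad \mathcal N_hs=\mathcal G_h(0,s)(\cdot,1)=\mathcal N_0s+T_h(0,s).$$
The difference in (3) solves the homogeneous Stokes system in $\{0<y_d<1\}$, with zero traction on the flat top. Local boundary regularity gives, for every $j$,
$$\|(T_h-T_{h'})\ell\|_{C^j(Q_x)}\le C_j\eta\sum_ze^{-c(|x-z|+\operatorname{dist}(z,E))}\ell_z .\tag{4}$$

The operator $\mathcal N_h$ is symmetric and nonnegative. The operator $\mathcal N_0$ commutes with translations and maps $H^{-1/2}$ to $H^{1/2}$, hence $L^2$ to $H^1$. Combining this with (2), (4) and regularity away from the load gives
$$\|\mathcal N_hs\|_{H^1(Q_x)}\le C\sum_ze^{-c|x-z|}\|s\|_{L^2(Q_z)} .\tag{5}$$
In particular the symbol of $\mathcal N_0$ is smooth, with bounded derivatives.

### 2.2 Attaching the half-space

We use a Dirichlet-to-Neumann reduction, as in [GVM]. A bounded Stokes flow in a half-space is the horizontal convolution of its trace with the Poisson kernel
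$$G(y)=c_d\,\frac{y_d\,y\otimes y}{|y|^{d+2}},\qquad c_2=\frac2\pi .$$
If the trace is $g\in C_b^\infty$, the boundary traction $(2\mathbb Du-pI)e_d$ equals $-\Lambda g$, where
$$\widehat\Lambda(\xi)=|\xi|\Big(I+\frac{\xi\otimes\xi}{|\xi|^2}+e_d\otimes e_d\Big).$$

Since $|\xi|\le\widehat\Lambda\le2|\xi|$ and $\widehat{\mathcal N}_0\ge0$, the matrix $(I+\widehat\Lambda\widehat{\mathcal N}_0)^{-1}$ has norm at most $\sqrt2$. Put $K=(1+\Lambda\mathcal N_0)^{-1}\Lambda$.

The symbols $m$ of $K$ and $\Lambda$ satisfy $|\partial^\alpha m|\le C_\alpha|\xi|^{1-|\alpha|}$ near $0$, and their derivatives grow polynomially at infinity. By dyadic decomposition, both operators map Schwartz functions continuously to functions that are $O(\langle x\rangle^{-d})$ with all their derivatives. This decay is integrable on $\mathbb R^n$, so they also act on $C^\infty_b$.

**Proposition 6.** *Problem (1) has a unique solution. There is a countable family of finite sets $A_\gamma\subset\mathbb Z^n$ and numbers $a_\gamma\ge0$, independent of $h$ and $\tau$, with*
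$$\sum_{\gamma:\,A_\gamma\ni y}|A_\gamma|\,a_\gamma\le C\langle y\rangle^{-d},\tag{6}$$
*such that $Z_h[\tau]=\sum_\gamma Z_\gamma$ on $Q_0\times(-1,1)$. Each $Z_\gamma$ is linear in $\tau$, depends only on $h$ and $\tau$ in $Q_{A_\gamma}$, and satisfies $|Z_\gamma|_0\le a_\gamma\|\tau\|_{L^\infty(Q_{A_\gamma})}$.*

*Proof.* A field $Z$ solves (1) exactly when three conditions hold:

* its trace $g=Z(\cdot,1)$ is in $C_b^\infty$;
* it is the Poisson extension of $g$ above $\Pi$;
* it equals $\mathcal G_h(\tau,s)$ in $\Pi$, with $s=-\Lambda g$.

We have $\mathcal G_0(\tau,0)=0$, so $g=\mathcal N_0s+T_h(\tau,s)$. The conditions therefore reduce to $s=-KT_h(\tau,s)$.

Let $P_h\ell=(0,-KT_h\ell)$. By (4), its norm on $L^\infty$ is at most $C\eta$. For small $\delta$ the solution thus exists, is unique, and is given in $\Pi$ by
$$Z=\mathcal G_h\sum_{m\ge0}P_h^m(\tau,0).$$

Let $A(z,r)=\{y\in\mathbb Z^n:|y-z|_\infty\le r\}$. Put $h^{z,0}=0$ and $h^{z,r}=h1_{Q_{A(z,r)}}$ for $r\ge1$. Define $\mathcal G^{z,0}=\mathcal G_01_{Q_z}$ and, for $r\ge1$,
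$$\mathcal G^{z,r}=(\mathcal G_{h^{z,r}}-\mathcal G_{h^{z,r-1}})1_{Q_z},\qquad P^{z,r}=(P_{h^{z,r}}-P_{h^{z,r-1}})1_{Q_z}.$$
These operators sum to $\mathcal G_h$ and $P_h$. By (2)–(4), for $\|\ell\|_{L^\infty(Q_z)}\le1$,
$$|\mathcal G^{z,r}\ell|_0\le Ce^{-c(r+|z|)},\qquad\|P^{z,r}\ell\|_{L^\infty(Q_x)}\le C\eta e^{-cr}\langle x-z\rangle^{-d}.$$

For $\gamma=(z_i,r_i)_{0\le i\le m}$ set
$$Z_\gamma=\mathcal G^{z_0,r_0}P^{z_1,r_1}\cdots P^{z_m,r_m}(\tau,0),\qquad A_\gamma=\bigcup_iA(z_i,r_i),$$
$$a_\gamma=Ce^{-c(r_0+|z_0|)}\prod_{i=1}^mC\eta e^{-cr_i}\langle z_{i-1}-z_i\rangle^{-d}.$$
We have $|A_\gamma|\le(m+1)\prod_i(2r_i+1)^n$, and $\langle\cdot\rangle^{-d}*\langle\cdot\rangle^{-d}\le C\langle\cdot\rangle^{-d}$ on $\mathbb Z^n$. Hence the indices with a given $m$ contribute at most $C(m+1)^2(C'\eta)^m\langle y\rangle^{-d}$ to (6). Fix $\delta$ so that $C'\eta<1$. ∎

Expansions of this kind are familiar in homogenization at small contrast, for example in [Bo]. Here the smallness comes from the choice of units and restricts nothing.

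The proposition gives $\|Z\|_{H^1_{uloc}}\le C\|\tau\|_\infty$, and hence $|\nabla Z|\le C\|\tau\|_\infty/y_d$ for $y_d\ge1$. If $h=h'$ outside $Q_E$, it also gives
$$|Z_h[\tau]-Z_{h'}[\tau]|_x\le C\|\tau\|_\infty\sum_{y\in E}\langle x-y\rangle^{-d}.\tag{7}$$

By uniqueness, $Z$ commutes with horizontal translations. So the expansion holds above $x+Q_0$ for every $x\in\mathbb R^n$, and periodic data give periodic solutions. For these, (1) also holds over one period with periodic test fields. To see this, write the test field in $\Pi$ as a sum of translates of $\chi\star\varphi$, and integrate by parts above $\Pi$.

## 3. Fluctuations of the boundary layer

We work either on $\mathbb R^n$ with the wall $h$, or on $\mathbb R^n/N\mathbb Z^n$ with the wall $h^N$. In both cases the range of dependence is at most $1$.

**Lemma 7.** *Let $X(x)$ be determined by the wall on $x+Q_A$, with $|X(x)|\le\alpha(x)$ for a deterministic integrable $\alpha$. Then $\|\int(X-\mathbb EX)\|_\psi\le C|A|\,\|\alpha\|_{L^2}$.*

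*Proof.* We use the colouring argument of [J2]. Partition space into cubes of side between $1/2$ and $1$. Join two cubes if their regions of dependence are at distance less than $1$. This graph has degree at most $C|A|^2$, so it can be coloured with $C|A|^2$ colours.

The integrals of $X$ over cubes of one colour are independent. Apply Hoeffding's inequality to each colour, and Cauchy–Schwarz to the sum over colours. ∎

Write a horizontal integral as $\int dx\int_{x+Q_0}dy'$, and apply Lemma 7 to each $Z_\gamma$. By (6),
$$\Big\|\int\phi\cdot(Z[\tau]-\mathbb EZ[\tau])\Big\|_\psi\le C\|\tau\|_\infty\|\phi\|_{L^2}.\tag{8}$$
The integral may be over the plane $\{y_d=0\}$ or over the layer $\{-1<y_d<0\}$.

Put $\bar b(x)=\int_{x+Q_0}b=\sum_\gamma b_\gamma(x)$, and define
$$\mathsf C(p)=\int_{\mathbb R^n}\operatorname{Cov}\big(p:\bar b(0),\,p:\bar b(x)\big)\,dx .$$
The pair $(\gamma,\gamma')$ contributes at most $C|p|^2|A_\gamma||A_{\gamma'}|a_\gamma a_{\gamma'}$, so the integral converges absolutely.

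**Lemma 8.** *Let $\phi_N$ be uniformly bounded matrix fields whose Lipschitz constants tend to $0$. Suppose they live on the torus of side $N$, or are supported in a cube of side $CN$ in $\mathbb R^n$. Let $X_N=N^{-n/2}\int\phi_N:(b-\mathbb Eb)$, with $b^N$ in place of $b$ on the torus. Then*
$$\mathbb EX_N^2-N^{-n}\int\mathsf C(\phi_N)\to0 .$$
*If $\mathbb EX_N^2$ converges, then $X_N$ converges in law to a centred Gaussian with the limiting variance.*

*Proof.* By (8), replacing $b$ by $\bar b$ changes $X_N$ by $o(1)$ in $L^2(\mathbb P)$. By Lemma 7, keeping only a finite set $J$ of indices changes it by at most $C\sum_{\gamma\notin J}|A_\gamma|a_\gamma$, uniformly in $N$.

For fixed $J$, periodization only affects a bounded neighbourhood of $\partial[0,N]^n$, which contributes $O(N^{-1/2})$. We are left with a bounded, stationary, finitely dependent field. For such a field the variance formula is immediate. Asymptotic normality is the central limit theorem for uniformly bounded variables with a dependency graph of bounded degree [J1]. Finally, let $J$ exhaust all indices. ∎

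**Proof of Theorem 1.** The bound is (8). Convergence holds for $\phi\in C_c^\infty$ by Lemma 8, and in general by density and (8). Incompressibility gives
$$\int\phi(y'/L)Z_d(y',0)\,dy'=L^{-1}\int_{y_d<0}(\nabla\phi)(y'/L)\cdot Z .$$
For $\phi\in C_c^\infty$ the right side is $O(L^{n-1})$, with fluctuations $O(L^{n/2-1})$ by (8). So the last rows of $M$ and $\Xi$ vanish. ∎

**Two estimates on the torus.** Let $\tau$ be smooth on $\mathbb T$ and $\tau_N=\tau(\cdot/N)$. Put $R_N=Z_{h^N}[\tau_N](\cdot,0)-b^N\tau_N$. On $x+Q_0$ we may replace $\tau_N$ by $\tau_N-\tau_N(x)$ in both terms. This multiplies the bound $a_\gamma$ by $C\max_{y\in A_\gamma}\min(1,\langle y\rangle/N)$. By (6) and Lemma 7,
$$\|R_N\|_{L^2(x+Q_0)}\le C\frac{\log N}N,\qquad\Big\|\int\phi\cdot(R_N-\mathbb ER_N)\Big\|_\psi\le C\frac{\log N}N\|\phi\|_{L^2}.\tag{9}$$
By (7), for $x\in[0,N)^n$,
$$\|\mathbb Eb^N-M\|_{L^2(x+Q_0)}\le C\big(1+\operatorname{dist}(x,\partial[0,N]^n)\big)^{-1}.\tag{10}$$

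**A nondegenerate example for $d=3$.** Let $h=0$ on the discs of radius $1/2$ centred at the points of a Poisson process of intensity $\lambda$, and $h=-1$ elsewhere. We claim that $\mathsf C(e\otimes e)>0$ for $e\ne0$.

The variable $\Phi_N=\int_{[0,N)^2}e\cdot b^Ne$ is the Dirichlet energy of $Z=Z_{h^N}[e]$ over a period. Adding a pillar at $x$ replaces $Z$ by an orthogonal projection that vanishes in the pillar. Hence $\Phi_N$ decreases by an amount $m_x\ge\int_{\text{pillar}}|\nabla Z|^2$.

By (7), the mean of this integral converges to its value for $h$, uniformly for $x\in[N/4,3N/4]^2$. That value is positive. Indeed, the site is empty with positive probability, and then the analytic, nonconstant flow $w$ cannot be constant there.

The first-chaos bound [LP] now gives $\operatorname{Var}\Phi_N\ge\lambda\int(\mathbb Em_x)^2dx\ge cN^2$. Lemma 8 proves the claim.

## 4. Rigidity

Let $d=2$ and $e=e_1$. We first show that a local change of the wall which alters the flow produces a multipole of some finite order $k$. If $k\ge1$, local changes preserve the total slip. But two distant multipoles interact, and we show that their interaction changes the total slip. Hence $k=0$, which means $\sigma>0$.

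Here $\Lambda=2|\partial|=2\mathcal H\partial$, where $\mathcal H$ is the Hilbert transform. Put $g=g_h=w(\cdot,1)$ and $\mathcal N=\mathcal N_h$. Since $y_2^+e=\mathcal G_h(-e,e)$, we have
$$g=\mathcal Ns,\qquad s=e-\Lambda g .\tag{11}$$
Also $g-e=G(\cdot,1)*b$. So $g$ and all its derivatives are uniformly bounded and obey the sensitivity bound (7) pointwise.

The operator
$$\mathcal L=1+\mathcal N\Lambda=(1+\mathcal N_0\Lambda)+T_h(0,\Lambda\,\cdot)$$
is uniformly invertible on $H^1(\mathbb R)$ for small $\delta$, because the last term has norm at most $C\eta$. Subtracting a constant from $\rho$ in each term of (5) gives
$$\|[\mathcal N,\rho]F\|_{H^1(Q_x)}\le C\sum_ze^{-c|x-z|}\Big(\sup_{\operatorname{conv}(Q_x\cup Q_z)}|\rho'|\Big)\|F\|_{L^2(Q_z)}.\tag{12}$$

By Plancherel, $\|[\Lambda,e^{itx}]\|_{L^2\to L^2}\le2|t|$. Call a smooth function a *cutoff* if it differs from a constant by a compactly supported function, and write $\chi_L=\chi(\cdot/L)$. Fourier inversion and (12) show that, for a cutoff $\chi$, the commutators $[\Lambda,\chi_L]$ on $L^2$ and $[\mathcal L,\chi_L]$ on $H^1$ have norm $O(1/L)$.

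### Step 1. Unique continuation from infinity

**Lemma 9.** *Let $h=h'$ outside $(-1,1)$, and put $D=g_h-g_{h'}$.*

*(i) If $\int x^jD=0$ for $0\le j<k$, then $\|\langle x\rangle^{k+1}D\|_{H^1}\le C_k$. In particular the next moment $\int x^kD$ exists.*

*(ii) If all moments of $D$ vanish, then $D=0$.*

*Proof.* By (7), $D\in H^1$. By (11) and (4), $\mathcal LD=f:=(\mathcal N_h-\mathcal N_{h'})s_{h'}$, and $|f|+|f'|\le Ce^{-c|x|}$.

We first note that every $U\in H^1$ satisfies
$$\|xU\|_{H^1}\le C\|\langle x\rangle\mathcal LU\|_{H^1}.\tag{13}$$
Indeed, the commutator of $\mathcal L$ with $\rho_t=(e^{itx}-1)/t$ is bounded on $H^1$ uniformly in $t$. Estimate $\rho_tU$ by inverting $\mathcal L$, and let $t\to0$.

We prove (i) by induction, so we may assume $\|\langle x\rangle^kD\|_{H^1}\le C$. Recall that $x\mathcal HF=\mathcal H(xF)$ when $\int F=0$. For a polynomial $p$ of degree at most $k$, it follows that
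$$p\Lambda D=2\mathcal H(pD')=\Lambda(pD)-2\mathcal H(p'D).$$
Hence $\langle x\rangle^k\Lambda D\in L^2$, and
$$\mathcal L(pD)=pf+[\mathcal N,p]\Lambda D+2\mathcal N\mathcal H(p'D).\tag{14}$$

Take $p=x^k$. Since $\int p'D=0$, we have $x\mathcal H(p'D)=\mathcal H(xp'D)\in L^2$. By (5) and (12), $\langle x\rangle$ times the right side of (14) is bounded in $H^1$. Now (13) gives (i).

For (ii), take $p=(1+ix/(Am))^m$, where $A$ is a large constant and $m\ge1$. Then $|p'|\le|p|/A$, and so $|p(x)|\le|p(y)|e^{|x-y|/A}$. By (12) and (14),
$$\|pD\|_{H^1}\le C+CA^{-1}\|pD\|_{H^1},$$
with $C$ independent of $m$ and of large $A$. The last term is finite by (i), and we absorb it.

Thus $\|x^mD\|_{L^2}\le C(Am)^m$ for all $m$, so $\widehat D$ is real-analytic. All its derivatives vanish at $0$, and therefore $D=0$. ∎

### Step 2. The multipole order

In Steps 2–4 we assume that $g$ is not deterministic. Let $\mathcal F_t=\mathcal F((-\infty,t])$ and
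$$\Delta_j=\mathbb E[g|\mathcal F_j]-\mathbb E[g|\mathcal F_{j-1}],\qquad\text{so that}\qquad g-\mathbb Eg=\sum_{j\in\mathbb Z}\Delta_j .$$

Let $h'$ be a conditionally independent copy of $h$ given $\mathcal F(\mathbb R\setminus(-1,1))$, and put $D=g_h-g_{h'}$. Since $\mathcal F([1,\infty))$ is independent of $\mathcal F_0$, we have $\mathbb E[g_{h'}|\mathcal F_0]=\mathbb E[g|\mathcal F_{-1}]$. Therefore
$$\Delta_0=\mathbb E[D|\mathcal F_0].$$
In particular $D$ is not a.s. zero.

By Lemma 9 there is a smallest $k\ge0$ such that $\int x^kD$ is not a.s. zero. The moments of $\Delta_0$ of order less than $k$ vanish, and $\|\langle x\rangle^{k+1}\Delta_0\|_{L^2}\le C$.

It follows that $|\widehat{\Delta_0}(\xi)|\le C|\xi|^k$. Orthogonality of the $\Delta_j$, stationarity and Plancherel give, for scalar $\phi\in L^1\cap H^k$,
$$\mathbb E|\langle\phi,g-\mathbb Eg\rangle|^2=\int_{\mathbb R}\mathbb E|\langle\phi(\cdot+t),\Delta_0\rangle|^2dt\le C\|\phi^{(k)}\|^2_{L^2}.\tag{15}$$

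The vectors $\mu_j=\frac1{k!}\int(x-j)^k\Delta_j\,dx$ form a bounded stationary martingale difference sequence. We claim that for $\phi\in C_c^\infty$,
$$L^k\langle\phi_L,g-\mathbb Eg\rangle=\sum_j\phi^{(k)}(j/L)\,\mu_j+o(1)\quad\text{in }L^2(\mathbb P).\tag{16}$$

To prove this, expand $\phi_L$ to order $k$ at $j$ in $L^k\langle\phi_L,\Delta_j\rangle$. The remainders are martingale differences. The $j$-th one has the law of $\Psi_L(j)$, where
$$\Psi_L(y)=\frac1L\int\phi^{(k+1)}\Big(\frac{y+t}L\Big)\Theta(t)\,dt,\qquad|\Theta(t)|\le\int_{|x|>|t|}|x|^k|\Delta_0|\,dx .$$
Hardy's inequality gives $\|\Theta\|_{L^2}\le C$. By Plancherel and dominated convergence,
$$\mathbb E\sum_j|\Psi_L(j)|^2\le C\,\mathbb E\|\Psi_L\|^2_{H^1}\to0 .$$
This proves (16).

The matrix $\Gamma=\mathbb E\,\mu_0\otimes\mu_0$ is nonzero. Suppose otherwise, and apply (16) to $\phi=x^k\chi$, where $\chi\in C_c^\infty$ equals $1$ near $0$. Then $\langle x^k\chi_L,g-\mathbb Eg\rangle\to0$ in $L^2(\mathbb P)$. As $g_h$ and $g_{h'}$ have the same law, $\int x^kD=0$ a.s., a contradiction. This use of small variance follows Ghosh and Peres [GP].

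Put $S(\phi)=L^{k-1/2}\langle\phi_L,g-\mathbb Eg\rangle\in\mathbb R^2$. By (16), $|S(\phi)|^2$ is uniformly integrable, and
$$\mathbb E\,S(\phi)\otimes S(\tilde\phi)\to\Gamma\int\phi^{(k)}\tilde\phi^{(k)}.\tag{17}$$

### Step 3. Locality

Let $U$ be a bounded open interval, or the complement of finitely many compact intervals. Put $P=\mathbb E[\,\cdot\,|\mathcal F(LU)]$ and $u=g-Pg$. By (11),
$$\mathcal Lu=\mathcal NPs-Pg=\mathcal NPs-P(\mathcal Ns)=O\big(e^{-c\operatorname{dist}(x,\,\mathbb R\setminus LU)}\big).\tag{18}$$
For the last bound, use (4) to replace $\mathcal N$ by $\mathcal N_{h1_{LU}}$, which commutes with $P$. The bound also holds for the derivative.

Estimate (15) remains true with $u$ in place of $g-\mathbb Eg$. Let $\theta$ be a cutoff and $\omega$ a set at positive distance from $\operatorname{supp}\theta$, one of the two being bounded. For $x\in L\omega$,
$$\Lambda(\theta_Lu)(x)=-\frac2\pi\int\frac{\theta_L(y)u(y)}{(x-y)^2}\,dy .$$
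By (15), its $L^2(\mathbb P)$ norm is at most $CL^{1/2-k}(L+|x|)^{-2}$. Thus
$$\|\Lambda(\theta_Lu)\|_{L^2(\mathbb P\times L\omega)}\le CL^{-k-1}.\tag{19}$$

We claim that every cutoff $\chi$ supported in $U$ satisfies
$$\|\chi_Lu\|_{L^2(\mathbb P;H^1)}\le CL^{-k-1}.\tag{20}$$
Take a cutoff $\tilde\chi$ supported in $U$ and equal to $1$ near $\operatorname{supp}\chi$. Then
$$\mathcal L(\chi_Lu)=\chi_L\mathcal Lu-\chi_L\mathcal N\Lambda\big((1-\tilde\chi_L)u\big)+[\mathcal L,\chi_L]\tilde\chi_Lu .$$
The first term is exponentially small by (18). The second is $O(L^{-k-1})$ by (19) and (5). Hence, in $L^2(\mathbb P;H^1)$,
$$\|\chi_Lu\|\le CL^{-k-1}+CL^{-1}\|\tilde\chi_Lu\| .$$
Boundedness of $g,g'$ and (7) give $\|\tilde\chi_Lu\|\le CL^{1/2}$. Iterating $k+2$ times proves (20).

In particular, for $\phi$ supported in a fixed compact subset of $U$,
$$\|S(\phi)-PS(\phi)\|_{L^2(\mathbb P)}\le CL^{-1}\|\phi\|_{L^2}.\tag{21}$$

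### Step 4. The order is zero

Suppose that $k\ge1$. Let $I_\pm=\pm L[2,3]$. Let $P_\pm$ be conditional expectation given the wall outside $I_\pm$, and let $P$ be conditional expectation given the wall outside $I_-\cup I_+$. Put
$$u_\pm=g-P_\pm g,\qquad u=g-Pg .$$
For fixed $L$, these functions and their derivatives are $O(\langle x\rangle^{-2})$ by (7).

Apply (15) to $\chi(\cdot/R)$ and let $R\to\infty$. Since $k\ge1$, we get $\int u=0$ a.s. By (11) and the symmetry of $\mathcal N$ and $\Lambda$,
$$0=\langle e,u\rangle=\langle s+\Lambda\mathcal Ns,u\rangle=\langle s,\mathcal Lu\rangle .\tag{22}$$
We shall correlate this identity with a product $Y=X_-X_+$ and obtain a contradiction.

*The test variable.* Choose $a\in\mathbb R^2$ with $\Gamma a\ne0$. Choose nonzero smooth $\psi_\pm\ge0$ supported in $\pm(2.2,2.8)$. To define $X_\pm$, condition $a\cdot S(\psi_\pm)$ on $\mathcal F(\pm L(2.1,2.9))$, truncate at level $\log L$, and subtract the mean. By (21) and uniform integrability,
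$$\|X_\pm-a\cdot S(\psi_\pm)\|_{L^2(\mathbb P)}\to0 .$$
The product $Y=X_-X_+$ satisfies $|Y|\le4\log^2L$. For large $L$, finite range of dependence gives
$$P_+Y=P_-Y=0 .\tag{23}$$

*Localization.* Take cutoffs $\theta_\pm,\chi_\pm$ supported in $\pm(1,4)$, with $\theta_\pm=1$ near $\pm[2,3]$ and $\chi_\pm=1$ near $\operatorname{supp}\theta_\pm$. When they multiply or act on functions, they are understood to be rescaled by $L$. Write $\simeq$ for equality up to $O(e^{-cL})$.

By (18) and (22), $\sum_\pm\langle\chi_\pm s,\mathcal Lu\rangle\simeq0$. By (4), the function $\chi_-\mathcal Lu=\chi_-(\mathcal NPs-Pg)$ is $\mathcal F(\mathbb R\setminus I_+)$-measurable up to an exponentially small error. So (23) allows us to replace $s$ by $s-P_+s=-\Lambda u_+$ in $\mathbb E\,Y\langle\chi_-s,\mathcal Lu\rangle$. Treating the other side in the same way, we obtain
$$\mathbb E\,Y\langle\chi_-\Lambda u_+,\mathcal Lu\rangle+\mathbb E\,Y\langle\chi_+\Lambda u_-,\mathcal Lu\rangle\simeq0 .\tag{24}$$

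*Reduction to a deterministic kernel.* By (18), $\chi_-\mathcal N\Lambda u_+\simeq-\chi_-u_+$. Hence
$$\langle\chi_-\Lambda u_+,\mathcal Lu\rangle\simeq\langle[\chi_-,\Lambda]u_+,u\rangle+\langle[\mathcal N,\chi_-]\Lambda u_+,\Lambda u\rangle .$$

Up to exponentially small errors, the last term involves only a neighbourhood of $\operatorname{supp}\chi_-'$ at distance of order $L$ from $\operatorname{supp}\theta_\pm$. There, $\Lambda u_+$ and $\Lambda u$ have $L^2(\mathbb P\times dx)$ norm $O(L^{-k-1})$, by (19) and (20). So this term is $O(L^{-2k-2})$ in $L^1(\mathbb P)$.

In the first term write $u_+=\theta_+u_++r_+$ and $u=\theta_-u+\theta_+u+r$. By (20), $r_+$ and $r$ have norm $O(L^{-k-1})$. The operator $[\chi_-,\Lambda]$ is bounded and antisymmetric, and
$$[\chi_-,\Lambda]\theta_+=\chi_-\Lambda\theta_+,\qquad[\chi_-,\Lambda]\theta_-=-(1-\chi_-)\Lambda\theta_- .$$
By (19), every term containing $r_+$ or $r$ is therefore $O(L^{-2k-2})$. The pairing of $\theta_+u_+$ with $\theta_+u$ vanishes, because $\chi_-\theta_+=0$. We conclude that
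$$\langle\chi_-\Lambda u_+,\mathcal Lu\rangle=\langle\Lambda(\theta_+u_+),\theta_-u\rangle+O_{L^1(\mathbb P)}(L^{-2k-2}).\tag{25}$$

*The interaction.* In unscaled variables, write
$$\frac{\theta_+(x)\theta_-(y)}{(x-y)^2}=\sum_m\phi_m(x)\tilde\phi_m(y),\qquad\sum_m\|\phi_m\|_{H^k}\|\tilde\phi_m\|_{H^k}<\infty,$$
with $\phi_m$ and $\tilde\phi_m$ supported in $\operatorname{supp}\theta_+$ and $\operatorname{supp}\theta_-$. For this, expand in Fourier series a smooth periodic function equal to $(x-y)^{-2}$ on the product of the supports. The main term of (25) is then
$$-\frac2\pi L^{-2k-1}\sum_m\big(S(\phi_m)-P_+S(\phi_m)\big)\cdot\big(S(\tilde\phi_m)-PS(\tilde\phi_m)\big).$$

Fix $m$. By (21) we may replace $S(\phi_m)$ and $S(\tilde\phi_m)$ by their conditional expectations $S_+$ and $S_-$ given $\mathcal F(L(1,4))$ and $\mathcal F(-L(1,4))$. After multiplication by $Y$, the mean error in the $m$-th summand is at most $CL^{-1}\log^2L\,\|\phi_m\|_{H^k}\|\tilde\phi_m\|_{H^k}$.

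The variable $S_+\cdot PS_-$ is measurable outside $I_-$. The variable $P_+S_+\cdot(S_--PS_-)$ is measurable outside $I_+$. By (23) and independence,
$$\mathbb E\,Y(S_+-P_+S_+)\cdot(S_--PS_-)=\mathbb E[Y\,S_+\cdot S_-]=\mathbb E[X_+S_+]\cdot\mathbb E[X_-S_-].$$
By (17), this converges to $|\Gamma a|^2\int\phi_m\psi_+^{(2k)}\int\tilde\phi_m\psi_-^{(2k)}$.

Sum over $m$, using (15) for domination, and integrate by parts. Since $\theta_\pm=1$ on $\operatorname{supp}\psi_\pm$,
$$L^{2k+1}\,\mathbb E\,Y\langle\chi_-\Lambda u_+,\mathcal Lu\rangle\longrightarrow-\frac2\pi(4k+1)!\,|\Gamma a|^2\iint\frac{\psi_+(x)\psi_-(y)}{(x-y)^{4k+2}}\,dx\,dy<0 .$$
The second term of (24) has the same limit. This contradicts (24), so $k=0$.

### Step 5. Proof of Theorem 2

Suppose that $g$ is not deterministic. Then $k=0$, and (17) gives $\mathbb E|S(\phi)|^2\to\operatorname{tr}\Gamma\,\|\phi\|_{L^2}^2$. We also have $g-e=G(\cdot,1)*b$ and $\int G(x,1)\,dx=I$. So Theorem 1 identifies the same limit as $\sigma^2\|\phi\|^2_{L^2}$. Thus $\sigma^2=\operatorname{tr}\Gamma>0$.

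Now suppose that $\sigma=0$. Then $g$ is deterministic, hence constant by stationarity. So $w=(y_2+M)e$ for $y_2>1$. By analyticity, this identity holds on the connected open set $\{y_2>h^*(y_1)\}$.

For a.e. $t$, the function $w(\cdot,t)$ is continuous and vanishes a.e. on $\{h>t\}$. It therefore vanishes everywhere on $\{h^*>t\}$. It equals $(t+M)e$ on $\{h^*<t\}$, and the set $\{h^*=t\}$ is null for a.e. $t$. Continuity forces one of the first two sets to be empty. As this holds for a.e. $t$, the function $h^*$ is constant.

Conversely, suppose that $h^*$ is a.s. constant. Finite range of dependence makes this constant deterministic. By the continuity argument just used, the admissible fields are exactly those vanishing below that level. So $b$ is deterministic and $\sigma=0$. ∎

## 5. Proof of Theorem 3

Write $\|\cdot\|_p$ for $L^p$ norms in space, and let $R=\mathbb T\times(-\varepsilon,0)$. Bounds that involve no expectation hold for every realization. Put
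$$\mathfrak a(u,\varphi)=\int\nabla u:\nabla\varphi,\qquad\mathfrak c(u,\varphi)=-\int_\Omega(u^0\otimes u+u\otimes u^0):\nabla\varphi .$$
Vertical integration gives, for $\varphi\in\mathcal V^\varepsilon$,
$$\|\varphi\|_{L^2(\Sigma)}\le\varepsilon^{1/2}\|\nabla\varphi\|_2,\qquad\|\varphi\|_{L^1(R)}\le\varepsilon^{3/2}\|\nabla\varphi\|_2 .\tag{26}$$
Incompressibility gives $\langle q,\varphi_d\rangle_\Sigma=\int_R\nabla q\cdot\varphi$ for $q=q(x')$.

With $\tilde f=f-\nabla_{x'}p^0(x',0)$, the equation for $v=u^\varepsilon-u^0$ is therefore
$$\mathfrak a(v,\varphi)+\mathfrak c(v,\varphi)=\langle\tau,\varphi\rangle_\Sigma+\int_R\tilde f\cdot\varphi+\int v\otimes v:\nabla\varphi,\qquad\varphi\in\mathcal V^\varepsilon.\tag{27}$$

**Existence.** The form $\mathfrak a+\mathfrak c$ is invertible on $\mathcal V^\varepsilon$, uniformly over all walls and small $\varepsilon$. Otherwise, by the Fredholm alternative, there are $\varepsilon_j\to0$ and $u_j\in\mathcal V^{\varepsilon_j}$ with $\|\nabla u_j\|_2=1$ and residuals tending to $0$.

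A weak limit of $u_j$ solves the homogeneous linearized no-slip problem in $\Omega$, so it vanishes. Then $u_j\to0$ in $L^2$ and $\mathfrak c(u_j,u_j)\to0$. This forces $\|\nabla u_j\|_2\to0$, a contradiction.

By (26) and the contraction principle, (27) has a unique solution in a fixed small ball, and $\|\nabla v\|_2\le C\varepsilon^{1/2}$.

**Duality.** For $F\in L^2(\Omega)$, let $(z,\pi)$ solve the adjoint no-slip problem
$$-\Delta z-2(\mathbb Dz)u^0+\nabla\pi=F,\qquad\operatorname{div}z=0\quad\text{in }\Omega .$$
Nondegeneracy and Stokes regularity give $\|z\|_{H^2}+\|\pi\|_{H^1}\le C\|F\|_2$. Put $t_F=(\partial_dz-\pi e_d)|_\Sigma\in H^{1/2}$.

Integration by parts gives $\int F\cdot\mathcal P\beta=\langle t_F,\beta\rangle$. Thus $\zeta_F=\partial_dz|_\Sigma$, and $\mathcal P$ is bounded from $H^{-1/2}(\mathbb T)$ to $L^2(\Omega)$. Testing (27) with $z$, extended by zero, gives
$$\int_\Omega F\cdot v=\langle t_F,v\rangle_\Sigma+\int_\Omega v\otimes v:\nabla z .\tag{28}$$
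Hence $\|v-\mathcal P(v|_\Sigma)\|_{L^2(\Omega)}\le C\|v\|_4^2$. In particular $\|v\|_{L^2(\Omega)}\le C\varepsilon$.

**The boundary layer.** For any smooth horizontal $\tau$ put
$$Z_\tau(x)=\varepsilon Z_{h^N}[\tau(\varepsilon\cdot)](x/\varepsilon),\qquad\beta_\tau=Z_\tau|_\Sigma .$$
Then $\mathfrak a(Z_\tau,\varphi)=\langle\tau,\varphi\rangle_\Sigma$ for $\varphi\in\mathcal V^\varepsilon$. Symmetry of the periodic problem gives $\langle\zeta,\beta_\tau\rangle=\langle\tau,\beta_\zeta\rangle$. By §2, on $\mathbb T\times(-1,1)$,
$$\|Z_\tau\|_4+\|\beta_\tau\|_2\le C\varepsilon,\qquad\|\nabla Z_\tau\|_2\le C\varepsilon^{1/2}.$$

Above $\Sigma$ we have $Z_\tau=\mathcal S\beta_\tau$, where $\mathcal S$ is the half-space Stokes extension. Its symbol is $e^{-|\xi|x_d}(I+x_d|\xi|B(\xi))$ with $B$ bounded. Choose a linear divergence-free lifting $\mathcal Y\beta$ of $\mathcal S\beta|_{x_d=1}$, supported in $\{x_d\ge1/2\}$. Then, on $\Omega$,
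$$\|\mathcal S\beta\|_2+\|x_d\nabla\mathcal S\beta\|_2+\|\mathcal Y\beta\|_{H^2}\le C\|\beta\|_{H^{-1/2}}.\tag{29}$$

Let $W_\tau=Z_\tau-\mathcal Y\beta_\tau\in\mathcal V^\varepsilon$ and $r=v-W_\tau$. The surface term in (27) cancels in the equation for $r$. Testing with $r$ gives
$$\|\nabla r\|_2\le C\big(\|v\|_{L^2(\Omega)}+\varepsilon^{3/2}+\|v\|_4^2+\|\nabla\mathcal Y\beta_\tau\|_2\big)\le C\varepsilon .$$
Consequently $\|v\|_4\le C\varepsilon$, and $\|v-\beta_\tau\|_{L^2(\Sigma)}\le C\varepsilon^{3/2}$ by (26).

By (9) and (10),
$$\|\mathbb E\beta_\tau-\varepsilon M\tau\|_2\le C\varepsilon^{3/2},\qquad\|\mathbb E\beta_\tau-\varepsilon M\tau\|_1\le C\varepsilon^2|\log\varepsilon| .\tag{30}$$
Writing $\beta^\circ=\beta_\tau-\mathbb E\beta_\tau$, we obtain
$$\|u^\varepsilon-\bar u^\varepsilon-\mathcal P\beta^\circ\|_{L^2(\Omega)}\le C\varepsilon^{3/2}.\tag{31}$$

**Proof of (a).** By (8), every Fourier coefficient of $\beta^\circ$ satisfies
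$$\|\widehat{\beta^\circ}(m)\|_\psi\le C\varepsilon^{1+n/2},\qquad m\in\mathbb Z^n.\tag{32}$$
The modes $|m|>N$ contribute at most $C\varepsilon\|\beta^\circ\|_2^2\le C\varepsilon^3$ to $\|\beta^\circ\|^2_{H^{-1/2}}$.

Convexity of the exponential gives $\|(\sum|X_m|^2)^{1/2}\|_\psi^2\le\sum\|X_m\|_\psi^2$. Hence
$$\big\|\,\|\beta^\circ\|_{H^{-1/2}}\big\|_\psi^2\le C\varepsilon^3+C\varepsilon^{2+n}\sum_{|m|\le N}\langle m\rangle^{-1}.$$
This is $O(\varepsilon^3|\log\varepsilon|)$ for $n=1$ and $O(\varepsilon^3)$ for $n=2$. Now apply (31).

**Proof of (b).** Let $\zeta=\zeta_F$. The equation for $Z_\zeta$ gives
$$\langle\zeta,v\rangle_\Sigma=\mathfrak a(v,W_\zeta)-\int_\Omega\Delta(\mathcal Y\beta_\zeta)\cdot v .$$
Evaluate $\mathfrak a(v,W_\zeta)$ by (27) and substitute in (28). We obtain
$$\int_\Omega F\cdot v=\langle\zeta,\beta_\tau\rangle+E_1+E_2+E_3,$$
where, with $\pi_0=\pi(x',0)$,
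$$\begin{aligned}
E_1&=\int_R\big(\tilde f\cdot Z_\zeta-\nabla\pi_0\cdot Z_\tau\big),\\
E_2&=\int_\Omega v\otimes v:\nabla z-\mathfrak c(v,W_\zeta)-\int_\Omega\Delta(\mathcal Y\beta_\zeta)\cdot v,\\
E_3&=\int v\otimes v:\nabla W_\zeta-\int_R\nabla\pi_0\cdot r .
\end{aligned}$$
Each $E_i$ is $O(\varepsilon^2)$ for every realization and has standard deviation $o(\varepsilon^2)$:

* $E_1=O(\varepsilon^2)$ by the $H^1_{uloc}$ bound. Its fluctuations are $O(\varepsilon^{2+n/2})$ by (8).
* $E_2$ is a bounded deterministic quadratic form of $(v,\beta_\zeta)\in L^2(\Omega)\times H^{-1/2}$, by (29) and $|u^0|\le Cx_d$. Its argument is $O(\varepsilon)$, with standard deviation $o(\varepsilon)$ by the proof of (a).
* $E_3=O(\varepsilon^{5/2})$ by (26) and the bounds on $v$, $W_\zeta$ and $r$.

By (9), replacing $\beta_\tau$ by $\varepsilon b^N(\cdot/\varepsilon)\tau$ changes the centred main term by $o(\varepsilon^{1+n/2})$ in $\|\cdot\|_\psi$. We have $1+n/2=(d+1)/2\le2$. So (8) gives the subgaussian bound, and Lemma 8 with $\phi_N=(\zeta\otimes\tau)(\cdot/N)$ gives the limit law. The bound on the mean follows from (30).

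**Proof of (c).** The field $\mathcal P\beta-(\mathcal S-\mathcal Y)\beta$ solves the linearized no-slip problem. By (29), its right side is bounded in $H^{-1}$ by $C\|\beta\|_{H^{-1/2}}$. So $\mathcal P-\mathcal S$ is compact from $H^{-1/2}$ to $L^2(\Omega)$. Hence for every $\kappa>0$,
$$\|(\mathcal P-\mathcal S)\beta\|_2\le\kappa\|\beta\|_{H^{-1/2}}+C_\kappa\|\beta\|_{H^{-1}} .$$
By (32), $\mathbb E\|\beta^\circ\|^2_{H^{-1}}\le C\varepsilon^3$. We may thus replace $\mathcal P$ by $\mathcal S$ in (31), at a mean-square cost of $o(\varepsilon^3|\log\varepsilon|)$.

By Plancherel, $\|\mathcal S\beta\|_2^2=\sum_mq_m(\hat\beta(m))$, with Hermitian forms $0\le q_m\le C\langle m\rangle^{-1}$. The extension of $e^{i\xi x_1}e_1$ is
$$e^{i\xi x_1-|\xi|x_2}\,(1-|\xi|x_2,\,-i\xi x_2).$$
With $\xi=2\pi m$, this gives $q_m(e_1)\sim1/(4\pi|m|)$.

As in (a), the modes $|m|>N/\log N$ contribute $O(\varepsilon^3\log\log N)$. In the remaining modes, (9) lets us replace $\beta^\circ$ by $\beta=\varepsilon(b^N-\mathbb Eb^N)(\cdot/\varepsilon)\tau$. Lemma 8 applies along every sequence of such modes. Uniformly over them,
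$$\mathbb E|\hat\beta_1(m)|^2=\varepsilon^3\big(\sigma^2\|\tau\|_2^2+o(1)\big),\qquad\mathbb E|\hat\beta_2(m)|^2=o(\varepsilon^3).$$

Since $\sum_{1\le|m|\le N/\log N}(4\pi|m|)^{-1}\sim(2\pi)^{-1}\log N$, the formula in (c) follows. The best deterministic approximation is $\mathbb Eu^\varepsilon$. By (31) it lies within $O(\varepsilon^{3/2})$ of $\bar u^\varepsilon$, which proves the last assertion. ∎

## 6. Proof of Corollary 4

The field $Z=Z_h[e_1]$ is stationary and has finite energy per unit length. It is therefore the unique variational boundary layer of [GV, §2.1]. Theorem 1, applied to the Poisson kernel, gives
$$y_2\,\mathbb E|Z(y)-\mathbb EZ(y)|^2\longrightarrow\sigma^2\int|G(t,1)e_1|^2dt=\frac{4\sigma^2}{\pi^2}\int\frac{t^2\,dt}{(1+t^2)^3}=\frac{\sigma^2}{2\pi}\tag{33}$$
as $y_2\to\infty$. The limit is positive by Theorem 2.

Let $u^0$ be the Poiseuille flow, extended by zero, and put $v=u^\varepsilon-u^0$. By [BGV], quoted as [GV, Theorem 1], $\|v\|_{H^1_{uloc}}\le C\varepsilon^{1/2}$ and $\|v\|_{L^2_{uloc}}\le C\varepsilon$ for every realization. The second bound extends to the rough layer by Poincaré's inequality.

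Put $r=v-6\phi\varepsilon Z(\cdot/\varepsilon)$. In the fluid part of the unit disc, $\|r\|_2\le C\varepsilon$, and $r$ vanishes on the wall. By the local form of (27), it solves the Stokes system with a force $\operatorname{div}H$ such that $\|H\|_2\le C\varepsilon$.

The boundary Caccioppoli inequality ([GM]; see [GV, §5.1]) has a constant depending only on the Lipschitz constant of the wall. It gives
$$\|\nabla r\|_{L^2(B_{1/2})}\le C(\|r\|_2+\|H\|_2)\le C\varepsilon .$$
Vertical integration on $B=(-\frac14,\frac14)\times(0,\varepsilon^{1/2})$ then gives $\|r\|_{L^2(B)}\le C\varepsilon^{3/2}$. By (33), for every deterministic $U$,
$$\mathbb E\|u^\varepsilon-U\|^2_{L^2(B)}\ge\mathbb E\|u^\varepsilon-\mathbb Eu^\varepsilon\|^2_{L^2(B)}\ge c\varepsilon^3\int_{C\varepsilon}^{\varepsilon^{1/2}}\frac{dx_2}{x_2}-C\varepsilon^3\ge c'\varepsilon^3|\log\varepsilon| .\qquad∎$$

## References

[BGV] A. Basson, D. Gérard-Varet, Wall laws for fluid flows at a boundary with random roughness, *Comm. Pure Appl. Math.* 61 (2008).

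[Bo] J. Bourgain, On a homogenization problem, *J. Stat. Phys.* 172 (2018).

[DP] A.-L. Dalibard, C. Prange, Well-posedness of the Stokes–Coriolis system in the half-space over a rough surface, arXiv:1304.6651.

[DGO] M. Duerinckx, A. Gloria, F. Otto, The structure of fluctuations in stochastic homogenization, arXiv:1602.01717.

[GGKRS] G. P. Galdi, F. Gazzola, M. Korobkov, X. Ren, G. Sperone, On the uniqueness and structural stability of Couette–Poiseuille flow in a channel for arbitrary values of the flux, arXiv:2602.16460.

[GV] D. Gérard-Varet, The Navier wall law at a boundary with random roughness, *Comm. Math. Phys.* 286 (2009). Numbering follows arXiv:0711.3610.

[GVM] D. Gérard-Varet, N. Masmoudi, Relevance of the slip condition for fluid flows near an irregular boundary, *Comm. Math. Phys.* 295 (2010).

[GP] S. Ghosh, Y. Peres, Rigidity and tolerance in point processes: Gaussian zeros and Ginibre eigenvalues, *Duke Math. J.* 166 (2017).

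[GM] M. Giaquinta, G. Modica, Nonlinear systems of the type of the stationary Navier–Stokes system, *J. Reine Angew. Math.* 330 (1982).

[HLZ] M. Higaki, Y. Lu, J. Zhuge, Wall laws for viscous flows in 3D randomly rough pipes: optimal convergence rates and stochastic integrability, arXiv:2411.11653.

[HPZ] M. Higaki, C. Prange, J. Zhuge, Large-scale regularity for the stationary Navier–Stokes equations over non-Lipschitz boundaries, arXiv:2106.09160.

[JM] W. Jäger, A. Mikelić, On the roughness-induced effective boundary conditions for an incompressible viscous flow, *J. Differential Equations* 170 (2001).

[J1] S. Janson, Normal convergence by higher semiinvariants with applications to sums of dependent random variables and random graphs, *Ann. Probab.* 16 (1988).

[J2] S. Janson, Large deviations for sums of partly dependent random variables, *Random Structures Algorithms* 24 (2004).

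[LP] G. Last, M. Penrose, Poisson process Fock space representation, chaos expansion and covariance inequalities, *Probab. Theory Related Fields* 150 (2011).
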